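\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[]{Comeager Haar null sets and the Hilbert cube homeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homeomorphism group of the Hilbert cube is the union of a meager set and a Haar null set, answering a question of Darji, Elekes, Kalina, Kiss and Vidny\'anszky. In fact, such a decomposition exists in every Polish group that is not isomorphic to a closed subgroup of $S_\infty$. It also exists in every uncountable Polish group with a complete left-invariant metric, and in every Polish group that involves $S_\infty$. The main tool is a criterion that builds a witness measure as a limit of finitely supported measures, from a uniform estimate on their conjugates by elements near the identity.
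\end{abstract}

\maketitle

\section{Introduction}

The real line is the union of a meager set and a null set, and our subject is the corresponding property of Polish groups. Following Christensen \cite{christensen}, a subset of a Polish group $G$ is \emph{Haar null} if it lies in a Borel set $A$ for which some Borel probability measure $\mu$ satisfies $\mu(gAh)=0$ for all $g,h\in G$. Say that $G$ \emph{splits} if it is the union of a meager set and a Haar null set. Darji asked whether every uncountable Polish group splits; see \cite[Question 5.6]{ev} and the survey \cite[Section 5.4]{en}. By the Baire category theorem, a comeager set contains a translate of each countable set. So $G$ splits exactly when every countable subset of $G$ lies in a Haar null $G_\delta$ set, a property asked about in \cite[Question 5.5]{ev} and \cite[Problem 2]{banakh}. Uncountable Polish groups that are locally compact or have a two-sided invariant metric are known to split. Cohen and Kallman \cite{ck} gave a method, based on what they call openly Haar null sets, that also covers groups such as the unitary group of $\ell^2$.

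As Cohen and Kallman noted, their method does not apply to the group $\Homeo_+[0,1]$ of increasing homeomorphisms of the interval. Homeomorphism groups have instead been treated one space at a time:

\begin{thm}[Darji, Elekes, Kalina, Kiss, Vidny\'anszky \cite{dekkv_homeo}, \cite{dekkv_aut}]
The groups of orientation-preserving homeomorphisms of the interval and of the circle split. So does the group of homeomorphisms of the Cantor set.
\end{thm}

The proofs find a dynamical property that almost every homeomorphism has and the generic homeomorphism lacks. In the last section of \cite{dekkv_homeo} the authors ask whether the homeomorphism group of the Hilbert cube splits.

We answer this by a theorem that needs no information about the dynamics of a random element. A Polish group is \emph{non-archimedean} if its open subgroups form a basis at the identity. Equivalently, it is isomorphic to a closed subgroup of the group $S_\infty$ of permutations of $\N$. A Polish group is \emph{CLI} if it has a compatible complete left-invariant metric. It \emph{involves $S_\infty$} if one of its closed subgroups has a continuous homomorphism onto $S_\infty$.

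\begin{thm}\label{thm_0}
Let $G$ be an uncountable Polish group that satisfies at least one of the following:
\begin{enumerate}
    \item $G$ is not non-archimedean;
    \item $G$ is CLI;
    \item $G$ involves $S_\infty$.
\end{enumerate}
Then $G$ is the union of a meager set and a Haar null set.
\end{thm}

\begin{cor}\label{cor_0}
The homeomorphism group of the Hilbert cube splits. More generally, every Polish group with a non-trivial connected subgroup splits.
\end{cor}

Both statements are proved in Section \ref{sec:main}, and all the groups named above fall under Theorem \ref{thm_0}. The theorem does not decide Darji's question for every Polish group. It omits the closed subgroups of $S_\infty$ that are not CLI and do not involve $S_\infty$, and we make no claim about those. The standard example of such a group is the automorphism group of Knight's model; see \cite{knight}, \cite{hjorth} and \cite{allison}.

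The strategy for (1) and (2) resembles Iyer's proof \cite{iyer} that the degree-one homeomorphisms of the universal Knaster continuum have a comeager conjugacy class. That proof has two steps. Rosendal's criterion (\cite[Proposition 3.2]{bymt}) reduces a global statement about the conjugacy action to one about conjugation by a small neighborhood $V$ of the identity. The local statement is then checked at each stage of a dense direct limit, with a constant that does not deteriorate from stage to stage.

Our proof has two similar steps, for the conjugacy action of $G$ on its space of probability measures. The analogue of the dense direct limit is the union over $n$ of the spaces of measures with at most $n$ points in their support. The first step shows that $G$ splits if the $V$-conjugates of a single measure are uniformly diffuse. The case $V=G$ is the criterion of Cohen and Kallman, and the gain comes from being allowed to shrink $V$. No finitely supported measure is diffuse, but one can ask that its $V$-conjugates never gather more than $1-\eta$ of their mass near one point. The second step shows that a suitable form of this condition, with the same $\eta>0$ at every scale, produces the required measure in the limit. No theorem of \cite{iyer} is used in the proof of Theorem \ref{thm_0}.

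It then remains to find the finitely supported measures. For (1) we use a new characterization of non-archimedean groups, proved by a minimax argument. For (2) we show that if the measures do not exist, then there is a left-Cauchy sequence with no limit. Case (3) is proved separately, by transferring a theorem of Dougherty and Mycielski \cite{dm} from $S_\infty$ to $G$.

Section \ref{sec:crit} contains the general criterion, and Section \ref{sec:na} the characterization of non-archimedean groups. In Section \ref{sec:conj} we study conjugation by elements near the identity and verify the criterion in cases (1) and (2). Section \ref{sec:main} treats case (3) and completes the proofs.

\section{Haar null sets from limits of finitely supported measures}\label{sec:crit}

From now on $G$ is a Polish group. A \emph{neighborhood}, with no point named, is an open neighborhood of the identity $1$ of $G$. A \emph{distribution on} a set $U\subseteq G$ is a probability measure whose support is a finite subset of $U$.

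We begin with the reduction to conjugation by a fixed neighborhood. The use of the Borel--Cantelli lemma here is as in \cite{ck}.

\begin{lem}\label{lem_local}
Let $V$ be a neighborhood and let $\mu$ be a Borel probability measure on $G$. Suppose that for each $\epsilon>0$ there is a neighborhood $W$ such that
\begin{equation}\label{eqn_diffuse}
\mu(cv^{-1}Wv)\leq\epsilon \quad\text{for all } c\in G \text{ and } v\in V.
\end{equation}
Then $G$ splits.
\end{lem}

\begin{proof}
Let $W_n$ satisfy \eqref{eqn_diffuse} with $\epsilon=2^{-n}$. Since $G$ is separable, there are $h_0,h_1,\ldots\in G$ with $G=\bigcup_j h_jV$. Let $(b_n)_{n\in\N}$ list a countable dense subset of $G$, with each element repeated infinitely often. Put
\[
U_n=\bigcap_{j\leq n}h_jW_nh_j^{-1},\qquad A=\bigcap_{m}\bigcup_{n\geq m}b_nU_n .
\]
Then $A$ is a $G_\delta$ set containing every $b_n$, so its complement is meager.

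Fix $g,h\in G$ and write $h=h_jv$ with $v\in V$. For $n\geq j$ we have $h^{-1}U_nh\subseteq v^{-1}W_nv$, and hence
\[
gb_nU_nh=(gb_nh)\,h^{-1}U_nh\subseteq (gb_nh)\,v^{-1}W_nv .
\]
Thus $\mu(gb_nU_nh)\leq 2^{-n}$ for all $n\geq j$. The Borel--Cantelli lemma gives $\mu(gAh)=0$, so $A$ is Haar null.
\end{proof}

To check \eqref{eqn_diffuse} at finite stages, we need to record which finite sets can be squeezed into one of the sets $cv^{-1}Wv$. The definition allows the points to be perturbed slightly. This is what keeps later stages of the construction from undoing earlier ones.

\begin{defn}\label{defn_coll}
Let $V$ be a neighborhood and let $S\subseteq G$ be finite. A neighborhood $W$ \emph{separates $S$ over $V$} if there are no $c\in G$ and $v\in V$ such that
\[
cv^{-1}Wv\cap xW\neq\emptyset\quad\text{for every }x\in S .
\]
The set $S$ is \emph{$V$-collapsible} if no neighborhood separates it over $V$.
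\end{defn}

Sets with at most one point are $V$-collapsible. If $W$ separates $S$ over $V$, then so does every smaller neighborhood.

\begin{prop}\label{prop_crit}
Let $V$ be a neighborhood and let $0<\eta<1$. Suppose that every neighborhood $U$ carries a distribution $\nu$ such that
\begin{equation}\label{eqn_defect}
\nu(S)\leq 1-\eta\quad\text{for every $V$-collapsible subset $S$ of the support of }\nu .
\end{equation}
Then $G$ splits.
\end{prop}

\begin{proof}
Fix a compatible complete metric $d$ on $G$. We choose neighborhoods $U_n,W_n$ and distributions $\nu_n$ for $n\geq1$, starting with $U_1=G$. Given $U_n$, let $\nu_n$ be a distribution on $U_n$ satisfying \eqref{eqn_defect}, and let $F_n$ be its support. Since $F_n$ is finite, there is one neighborhood $W_n$ that separates over $V$ every subset of $F_n$ that is not $V$-collapsible. Then choose a symmetric neighborhood $U_{n+1}$ such that
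\begin{equation}\label{eqn_U}
U_{n+1}^3\subseteq U_n\cap W_n
\end{equation}
and
\begin{equation}\label{eqn_cauchy}
d(pu,p)<2^{-n}\quad\text{for all } p\in F_1F_2\cdots F_n\text{ and }u\in U_{n+1}.
\end{equation}

By \eqref{eqn_cauchy}, the products $x_1x_2\cdots x_n$ converge uniformly for $x=(x_n)\in\prod_nF_n$. Their limit is a continuous map $\varphi:\prod_n F_n\to G$. Let $\mu$ be the image under $\varphi$ of the product measure $P=\prod_n\nu_n$.

For $m>n$, \eqref{eqn_U} and downward induction on $k$ give $x_k\cdots x_m\in U_k^2$ whenever $n<k\leq m$. The closure of $U_{n+1}^2$ is contained in $U_{n+1}^3$, and so in $W_n$. Letting $m\to\infty$ with $k=n+1$, we get
\begin{equation}\label{eqn_tail}
\varphi(x)\in x_1\cdots x_nW_n\quad\text{for all }x\text{ and all }n\geq 1.
\end{equation}

We check the hypothesis of Lemma \ref{lem_local}. Fix $N$ and put $W=W_1\cap\cdots\cap W_N$. Let $c\in G$ and $v\in V$, and let $E=\varphi^{-1}(cv^{-1}Wv)$. Write $E_n\subseteq F_1\times\cdots\times F_n$ for the set of initial segments of length $n$ of elements of $E$.

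Fix $1\leq n\leq N$ and $(x_1,\ldots,x_{n-1})\in F_1\times\cdots\times F_{n-1}$. Put $p=x_1\cdots x_{n-1}$, which is $1$ when $n=1$, and
\[
S=\{y\in F_n \ :\ (x_1,\ldots,x_{n-1},y)\in E_n\}.
\]
For each $y\in S$, \eqref{eqn_tail} shows that $pyW_n$ meets $cv^{-1}Wv$. Hence $yW_n$ meets $(p^{-1}c)v^{-1}W_nv$ for every $y\in S$, and so $W_n$ does not separate $S$ over $V$. By the choice of $W_n$, the set $S$ is $V$-collapsible. Therefore $\nu_n(S)\leq1-\eta$.

It follows by induction that $(\nu_1\times\cdots\times\nu_n)(E_n)\leq(1-\eta)^n$ for $n\leq N$. In particular
\[
\mu(cv^{-1}Wv)=P(E)\leq(1-\eta)^N .
\]
The neighborhood $W$ depends only on $N$, and $N$ is arbitrary. So Lemma \ref{lem_local} applies.
\end{proof}

\begin{rem}
Suppose $W$ separates $S$ over $V$ and $W'$ is a neighborhood with $(W')^2\subseteq W$. Then $W'$ separates over $V$ any set obtained from $S$ by moving each $x\in S$ within $xW'$. So \eqref{eqn_defect} survives small perturbations of the support. If $G$ contains a dense direct limit of groups $H_n$, as in \cite{iyer}, nothing is lost by looking for the distributions inside the groups $H_n$.
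\end{rem}

\section{Non-archimedean groups}\label{sec:na}

In a non-archimedean group, a distribution concentrated near the identity is carried by a small subgroup. We show here that a much weaker property already forces the group to be non-archimedean: it is enough that more than two thirds of the mass always lies in a small subgroup.

We need the following well-known fact about random subproducts (see \cite{bls}).

\begin{lem}\label{lem_subproduct}
Let $H$ be a finitely generated subgroup of $G$. There is a distribution $\nu_H$ on $H$ such that $\nu_H(L)\leq\frac12$ for every subgroup $L$ of $G$ that does not contain $H$.
\end{lem}

\begin{proof}
Let $y_1,\ldots,y_m$ generate $H$. Let $\nu_H$ be the law of $y_1^{e_1}\cdots y_m^{e_m}$, where $(e_1,\ldots,e_m)$ is uniform in $\{0,1\}^m$. If $L$ does not contain $H$, let $j$ be the largest index with $y_j\notin L$. Fix all $e_i$ with $i\neq j$. The product then has the form $py_j^{e_j}q$ with $q\in L$. If it belonged to $L$ for both values of $e_j$, then $p$ and $py_j$ would both lie in $L$, and so would $y_j$. Hence it belongs to $L$ for at most one value of $e_j$.
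\end{proof}

\begin{prop}\label{prop_na}
The following are equivalent:
\begin{enumerate}
    \item $G$ is non-archimedean;
    \item for every neighborhood $Q$ there is a neighborhood $U$ such that each distribution on $U$ gives mass greater than $\frac23$ to some subgroup of $G$ contained in $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) holds, take $U$ to be an open subgroup contained in $Q$.

Assume (2) and let $Q$ be a neighborhood. We apply (2) twice: let $U_1$ be given by (2) for $Q$, and let $U_2$ be given by (2) for $U_1$. We claim that every non-empty finite set $F\subseteq U_2$ is contained in a subgroup $L\subseteq Q$. Granting this, the subgroup generated by $U_2$ is contained in $Q$. It is open, so (1) follows.

Let $\mathcal H$ be the finite family of those subgroups that are generated by a subset of $F$ and are contained in $U_1$. If $\nu$ is a distribution on $F$, the choice of $U_2$ gives a subgroup $H'\subseteq U_1$ with $\nu(H')>\frac23$. The subgroup $H$ generated by $H'\cap F$ belongs to $\mathcal H$ and has $\nu(H)=\nu(H')$. So every distribution on $F$ gives mass at least $\frac23$ to a member of $\mathcal H$.

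Apply von Neumann's minimax theorem to the matrix indexed by $F\times\mathcal H$ whose $(x,H)$ entry is $1$ if $x\in H$ and $0$ otherwise. It gives weights $p_H\geq0$ with $\sum_{H\in\mathcal H}p_H=1$ such that
\begin{equation}\label{eqn_minimax}
\sum_{H\ni x}p_H\geq\frac23\quad\text{for every }x\in F .
\end{equation}

Now let $\nu=\sum_{H\in\mathcal H}p_H\nu_H$, with $\nu_H$ as in Lemma \ref{lem_subproduct}. This is a distribution on $U_1$. By the choice of $U_1$ there is a subgroup $L\subseteq Q$ with $\nu(L)>\frac23$. Lemma \ref{lem_subproduct} gives
\[
\frac13>\nu(G\setminus L)\geq\frac12\sum_{H\not\subseteq L}p_H ,
\]
so the members of $\mathcal H$ not contained in $L$ have total weight less than $\frac23$. Comparing with \eqref{eqn_minimax}, each $x\in F$ lies in some $H\in\mathcal H$ with $H\subseteq L$. Thus $F\subseteq L$, as claimed.
\end{proof}

\section{The conjugacy action near the identity}\label{sec:conj}

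We now give two reasons why a finite set may fail to be collapsible. They verify the hypothesis of Proposition \ref{prop_crit} in cases (1) and (2) of Theorem \ref{thm_0}.

\subsection{The subgroup generated by a collapsible set}
Conjugation by $V$ can make a given short step much shorter. It cannot do this to all the steps of a path that leaves $V^4$.

\begin{lem}\label{lem_subgroup}
Let $V$ be a symmetric neighborhood and let $S$ be a $V$-collapsible set with $1\in S$. Then the subgroup generated by $S$ is contained in $V^4$.
\end{lem}

\begin{proof}
Since $1\in S$, any element $z$ of this subgroup can be written as
\[
z=x_1^{-1}y_1\cdots x_k^{-1}y_k,\qquad x_i,y_i\in S .
\]
Choose a symmetric neighborhood $W$ such that $W^{2k}\subseteq V$ and
\begin{equation}\label{eqn_word}
(x_1W)^{-1}(y_1W)\cdots(x_kW)^{-1}(y_kW)\subseteq zV .
\end{equation}
As $S$ is $V$-collapsible, there are $c\in G$ and $v\in V$ such that for each $x\in S$ we can pick a point $x'\in xW\cap cv^{-1}Wv$. Put
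\[
z'=(x_1')^{-1}y_1'\cdots(x_k')^{-1}y_k' .
\]
Each factor $(x_i')^{-1}y_i'$ lies in $v^{-1}W^2v$, so $z'\in v^{-1}W^{2k}v\subseteq V^3$. By \eqref{eqn_word} we also have $z'\in zV$. Hence $z\in z'V\subseteq V^4$.
\end{proof}

\begin{prop}\label{prop_case1}
If $G$ is not non-archimedean, then the hypothesis of Proposition \ref{prop_crit} holds for some $V$, with $\eta=\frac16$.
\end{prop}

\begin{proof}
By Proposition \ref{prop_na} there is a neighborhood $Q$ with the following property: every neighborhood $U$ carries a distribution $\nu'$ such that $\nu'(H)\leq\frac23$ for all subgroups $H\subseteq Q$. Let $V$ be a symmetric neighborhood with $V^4\subseteq Q$.

Given $U$, take $\nu'$ as above and put $\nu=\frac12\delta_1+\frac12\nu'$, where $\delta_1$ is the point mass at the identity. Let $S$ be a $V$-collapsible subset of the support of $\nu$. If $1\notin S$, then $\nu(S)\leq\frac12$. If $1\in S$, then by Lemma \ref{lem_subgroup} the set $S$ lies in a subgroup contained in $Q$. So
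\[
\nu(S)\leq\frac12+\frac12\cdot\frac23=\frac56 . \qedhere
\]
\end{proof}

\begin{rem}
Section \ref{sec:na} is not needed when $G$ has a continuous homomorphism $\theta:\R\to G$ with $\theta(1)\neq1$, as is the case for the Hilbert cube group. Choose a symmetric $V$ with $\theta(1)\notin V^4$. By Lemma \ref{lem_subgroup}, none of the sets $\{1,\theta(1/n)\}$ is $V$-collapsible. The uniform distributions on these sets satisfy \eqref{eqn_defect} with $\eta=\frac12$.
\end{rem}

\subsection{Complete left-invariant metrics}
In a CLI group two-point distributions are always enough. We first note what collapsibility says about a two-point set.

\begin{lem}\label{lem_pair}
Suppose $\{1,x\}$ is $V$-collapsible. Let $\Omega$ be an open set containing $x$ and let $U$ be a neighborhood. Then there are $v\in V$ and $y\in U$ with $v^{-1}yv\in\Omega$.
\end{lem}

\begin{proof}
Choose a symmetric neighborhood $W$ with $W^2\subseteq U$ and $WxW\subseteq\Omega$. There are $c\in G$ and $v\in V$ such that $cv^{-1}Wv$ contains a point $p\in W$ and a point $q\in xW$. Then $p^{-1}q$ belongs both to $WxW\subseteq\Omega$ and to $v^{-1}W^2v\subseteq v^{-1}Uv$.
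\end{proof}

\begin{prop}\label{prop_case2}
If $G$ is uncountable and CLI, then the hypothesis of Proposition \ref{prop_crit} holds for some $V$, with $\eta=\frac12$.
\end{prop}

\begin{proof}
Let $d$ be a compatible complete left-invariant metric, and let $V_n$ be the open ball of radius $2^{-n}$ about $1$. These balls are symmetric. It is enough to find $n$ such that every neighborhood contains a point $x$ for which $\{1,x\}$ is not $V_n$-collapsible. Indeed, such an $x$ is different from $1$, and $\frac12\delta_1+\frac12\delta_x$ satisfies \eqref{eqn_defect} with $V=V_n$ and $\eta=\frac12$.

Suppose there is no such $n$. Then for each $n\in\N$ there is a neighborhood $U_n\subseteq V_n$ such that $\{1,x\}$ is $V_n$-collapsible for all $x\in U_n$. Since $G$ is uncountable and separable, it is not discrete, so we may pick $x_0\in U_0\setminus\{1\}$. Put
\[
\Omega=\left\{z\in G\ :\ d(1,z)>\tfrac12 d(1,x_0)\right\}.
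\]

We construct $h_n\in G$ and $x_n\in U_n$ such that
\begin{equation}\label{eqn_away}
h_nx_nh_n^{-1}\in\Omega\quad\text{and}\quad d(h_n,h_{n+1})<2^{-n}.
\end{equation}
Let $h_0=1$. Given $h_n$ and $x_n$, the open set $h_n^{-1}\Omega h_n$ contains $x_n$, and $\{1,x_n\}$ is $V_n$-collapsible. Lemma \ref{lem_pair} provides $v_n\in V_n$ and $x_{n+1}\in U_{n+1}$ with
\[
v_n^{-1}x_{n+1}v_n\in h_n^{-1}\Omega h_n .
\]
Put $h_{n+1}=h_nv_n^{-1}$. Then $h_{n+1}x_{n+1}h_{n+1}^{-1}\in\Omega$, and left invariance gives $d(h_n,h_{n+1})=d(1,v_n^{-1})<2^{-n}$.

By completeness the sequence $(h_n)$ converges in $G$. Also $x_n\to1$, because $x_n\in V_n$. Therefore $h_nx_nh_n^{-1}\to1$, which contradicts \eqref{eqn_away}.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Set-up for groups that involve $S_\infty$}
In this subsection and the next, $G$ is a non-archimedean Polish group, $H\leq G$ is a closed subgroup, and $\pi:H\to S_\infty$ is a continuous surjective homomorphism. We use two standard facts about continuous surjective homomorphisms of Polish groups. The map $\pi$ is open (\cite[Section 1.2]{bk}). It also has a Borel section, that is, a Borel map $s:S_\infty\to H$ with $\pi\circ s=\mathrm{id}$ (this follows from \cite[Theorem 12.17]{kechris}).

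Let $T$ be the $G_\delta$ set of those permutations of $\N$ whose cycles are all finite. The following theorem shows that $T$ is Haar null.

\begin{thm}[Dougherty and Mycielski \cite{dm}]\label{thm_dm}
The set of permutations of $\N$ with infinitely many finite cycles is Haar null in $S_\infty$.
\end{thm}

The subgroup $H$ need not be open or normal, so a splitting of $S_\infty$ cannot simply be pulled back to $G$. Instead we attach a finite subset of $\N$ to each open subgroup $W$ of $G$:
\[
Y(W)=\{k\in\N\ :\ \text{the orbit of $k$ under $\pi(W\cap H)$ is finite}\}.
\]

\subsection{Two lemmas}
The first lemma lists the properties of this assignment.

\begin{lem}\label{lem_Y}
Let $W$ be an open subgroup of $G$.
\begin{enumerate}
    \item $Y(W)$ is finite.
    \item $Y(aWa^{-1})=\pi(a)\big(Y(W)\big)$ for every $a\in H$.
    \item If $W_0\supseteq W_1\supseteq\cdots$ are open subgroups forming a basis at $1$, then the sets $Y(W_n)$ increase and their union is $\N$.
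\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi$ is open, $\pi(W\cap H)$ contains the pointwise stabilizer of a finite set $F\subseteq\N$. Every point outside $F$ then has an infinite orbit, so $Y(W)\subseteq F$. This proves (1).

For $a\in H$ we have $\pi(aWa^{-1}\cap H)=\pi(a)\,\pi(W\cap H)\,\pi(a)^{-1}$, which gives (2).

Smaller groups have smaller orbits, so the sets in (3) increase. For each $k$, the subgroup $\{a\in H:\pi(a)(k)=k\}$ is open in $H$. It therefore contains $W_n\cap H$ for large $n$, and then $k\in Y(W_n)$.
\end{proof}

The second lemma produces a comeager set each of whose translates is controlled by a translate of $T$.

\begin{lem}\label{lem_transfer}
There is a dense $G_\delta$ set $A\subseteq G$ with the following property. For all $g,h\in G$ there is $\rho\in S_\infty$ such that
\[
\pi(H\cap gAh)\subseteq\rho^{-1}T .
\]
\end{lem}

\begin{proof}
Let $(b_n)_{n\in\N}$ list a countable dense subset of $G$, with each element repeated infinitely often. Let $(Q_n)_{n\in\N}$ be a basis at $1$ consisting of open subgroups. Put $U_0=Q_0\cap b_0^{-1}Q_0b_0$ and, for $n\geq1$,
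\[
U_n=U_{n-1}\cap Q_n\cap b_n^{-1}\big(Q_n\cap b_{n-1}U_{n-1}b_{n-1}^{-1}\big)b_n .
\]
Both $(U_n)_n$ and $(b_nU_nb_n^{-1})_n$ are then decreasing sequences of open subgroups that form a basis at $1$. The set
\[
A=\bigcap_m\bigcup_{n\geq m}b_nU_n
\]
is a dense $G_\delta$.

Fix $g,h\in G$. Let $c_n=gb_nh$ and
\[
W_n=h^{-1}U_nh,\qquad W_n'=c_nW_nc_n^{-1}=g\,(b_nU_nb_n^{-1})\,g^{-1}.
\]
Then $gb_nU_nh=c_nW_n$. The sequences $(W_n)$ and $(W_n')$ are again decreasing bases at $1$. By Lemma \ref{lem_Y}, the sets $Y_n=Y(W_n)$ and $X_n=Y(W_n')$ form two increasing sequences of finite sets, each with union $\N$.

If $a\in H\cap c_nW_n$, then $aW_na^{-1}=W_n'$. So Lemma \ref{lem_Y}(2) gives
\begin{equation}\label{eqn_match}
\pi(a)(Y_n)=X_n\quad\text{for all }a\in H\cap gb_nU_nh .
\end{equation}
Let $I=\{n: |X_n|=|Y_n|\}$. Each $a\in H\cap gAh$ lies in $gb_nU_nh$ for infinitely many $n$, and by \eqref{eqn_match} all these $n$ belong to $I$. If $I$ is finite, then $H\cap gAh$ is empty and any $\rho$ will do.

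Otherwise, write $I=\{n_0<n_1<\cdots\}$. Let $\rho$ map $X_{n_0}$ bijectively onto $Y_{n_0}$, and $X_{n_{i+1}}\setminus X_{n_i}$ bijectively onto $Y_{n_{i+1}}\setminus Y_{n_i}$ for each $i$. This defines a permutation of $\N$ with $\rho(X_n)=Y_n$ for all $n\in I$. Let $a\in H\cap gAh$. By \eqref{eqn_match}, the permutation $\rho\,\pi(a)$ leaves $Y_n$ invariant for infinitely many $n$. These finite sets cover $\N$, so all cycles of $\rho\,\pi(a)$ are finite. That is, $\pi(a)\in\rho^{-1}T$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_0}]
In case (1), $G$ splits by Propositions \ref{prop_case1} and \ref{prop_crit}. In case (2), it splits by Propositions \ref{prop_case2} and \ref{prop_crit}.

In case (3) we may assume, by case (1), that $G$ is non-archimedean. Let $H$, $\pi$ and $s$ be as above, and let $A$ be given by Lemma \ref{lem_transfer}. By Theorem \ref{thm_dm} there is a Borel probability measure $\lambda$ on $S_\infty$ such that $\lambda(\rho^{-1}T)=0$ for every $\rho\in S_\infty$. Let $\mu$ be the image of $\lambda$ under $s$, regarded as a measure on $G$.

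Given $g,h\in G$, take $\rho$ as in Lemma \ref{lem_transfer}. If $s(\sigma)\in gAh$, then $\sigma=\pi(s(\sigma))\in\rho^{-1}T$. Hence
\[
\mu(gAh)=\lambda\big(s^{-1}(gAh)\big)\leq\lambda(\rho^{-1}T)=0 .
\]
So $A$ is Haar null, and $G\setminus A$ is meager.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_0}]
Open subgroups are closed, so a connected subgroup is contained in every open subgroup. A Polish group with a non-trivial connected subgroup is therefore uncountable and not non-archimedean, and Theorem \ref{thm_0}(1) applies.

The group $\Homeo_+[0,1]$ is convex, hence connected. Letting it act on the first coordinate embeds it in $\Homeo([0,1]^{\N})$. So the latter group splits.
\end{proof}

Corollary \ref{cor_0} also covers the homeomorphism and diffeomorphism groups of compact manifolds of positive dimension. It covers the homeomorphism group of the universal Knaster continuum as well, since that group contains copies of $\Homeo_+[0,1]$ (see \cite{iyer}). Case (2) of Theorem \ref{thm_0} includes every uncountable solvable Polish group, because solvable Polish groups are CLI \cite{hs}. Case (3) includes the automorphism group of the free group of countably infinite rank, in which the permutations of a basis form a closed copy of $S_\infty$.

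\end{document}
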